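# Cache-oblivious versioned dictionaries with worst-case range queries in linear space

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

When the block size $B$ is known, a versioned (fully-persistent) dictionary can store $N$ updates in $O(N)$ space and answer range queries of size $Z$ in $O(\log_B N+Z/B)$ I/Os. Cache-obliviously, this query bound requires superlinear space, and the known linear-space structures bound the cost of range queries only on average. We show that a very small additive term removes the obstacle. We give a deterministic cache-oblivious versioned dictionary that uses $O(N)$ space and answers every range query in $O(\log_B N+(\log\log N)^{O(1)}+Z/B)$ I/Os. Its queries and amortized updates match a B-tree on $N$ keys, simultaneously for all block sizes from $\log^{O(1)}N$ to $N^{1/(\log\log N)^{10}}$. The same space and query bounds hold for static three-sided range reporting and orthogonal segment intersection. We also prove that, for indivisible entries, linear space forces an additive term of $(\log\log N)^{\Omega(1)}$.

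## General Terms

Cache-oblivious algorithms, Versioned data structures, Range searching

## 1. INTRODUCTION

This paper is about the cost of not knowing the block size in a versioned dictionary. Such a dictionary maintains a tree of versions under three operations:

- `update(key, value, version)` writes an entry in a leaf version.
- `query(start, end, version)` reports, for each key in the range, the last entry written for it on the path from the root to the version.
- `clone(version)` gives the version a new child.

We write $N$ for the number of updates and $Z$ for the number of entries that a query reports. A cache-oblivious (CO) structure [17] must be efficient for every block size $B$ without being told its value. We consider three questions.

1. Can a CO versioned dictionary of size $O(N)$ answer *every* range query in $O(\log N+Z/B)$ I/Os?
2. How close can it come to the B-tree bound $O(\log_B N+Z/B)$?
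3. Can it be updated as cheaply as a B-tree?

To see the difficulty, fix an output size $k$. The entries can be copied into buckets of size $O(k)$, and total size $O(N)$, so that each query of size at most $k$ reads $O(1)$ buckets. Doing this for every power of two takes $\Theta(N\log N)$ space. Nesting the small buckets inside the large ones is worse, since the copying compounds. In linear space, a constant number of copies of each entry must serve all output sizes.

### 1.1 Unversioned dictionaries

Without versions, a sorted array serves all output sizes. The CO B-tree of Bender et al. [7] uses linear space, answers range queries in $O(\log_B N+Z/B)$ I/Os, and performs updates in amortized $O(\log_B N+(\log^2N)/B)$ I/Os. The COLA [8] and the xDict [10] buffer their updates, and so trade query cost for update cost.

### 1.2 Versioned dictionaries

For known $B$, the multiversion B-tree of Becker et al. [5] attains the B-tree bounds in linear space when the version tree is a path. Brodal et al. [13] handled arbitrary trees with an extra $O(\log B)$ I/Os per update. Brodal, Rysgaard and Svenning removed this term [11], and later added buffering in the case of a path [12].

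Less is known in the CO model. Bender, Cole and Raman [6] support point queries on a path of versions. The general transformation of Davoodi et al. [15] uses superlinear space and loses a polynomial factor in the effective block size. Our starting point is the stratified doubling array of Byde and Twigg [14], which has linear space and buffered updates. Its range query bound is an average over queries, and they ask for a worst-case bound. Twigg [20] repeats the question, noting that the known lower bound does not exclude a logarithmic additive term.

The question is already hard for a fixed sequence of insertions on a path, where it is the three-sided range reporting problem. For two-sided ranges, linear space suffices [4]. For three-sided ranges, the first structures with optimal queries used $O(N\log N)$ space [3, 4]. Afshani, Hamilton and Zeh [1] proved that optimal queries require $\Omega(N(\log\log N)^\varepsilon)$ space. Afshani and Zeh [2] raised this to $\Omega(N\log^\varepsilon N)$, and gave a structure of size $O(N\sqrt{\log N}\log\log N)$. We know of no published structure that is smaller, even with query cost $O(\log^{O(1)}N+Z/B)$.

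### 1.3 Our results

We first treat a fixed history, which may have any version tree and may include deletions. We store it in $O(N)$ space so that every range query costs
$$O\big(\log_B N+(\log\log N)^9+Z/B\big)$$
I/Os (Theorem 1). This covers three-sided range reporting and orthogonal segment intersection.

We then maintain the structure online (Theorem 2). The space remains $O(N)$, and the query bound remains worst-case, with exponent 10 in place of 9. Updates cost amortized
$$O\big(\log_B N+\log\log N+(\log N)^{O(1)}/B\big)$$
I/Os. Here we use the model of [14], in which the version tree is held in memory. This assumption is unnecessary when the tree is a path.

Queries thus always cost $O(\log N+Z/B)$, and they cost $O(\log_B N+Z/B)$ for all $B\le N^{1/(\log\log N)^{10}}$. If also $B\ge\log^{c}N$, for a suitable constant $c$, then updates cost $O(\log_B N)$. So the superlinear space bounds of [1, 2] are caused entirely by blocks of nearly polynomial size.

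Finally, any structure that stores $O(N)$ copies of indivisible entries needs an additive term of $(\log\log N)^{\Omega(1)}$ (Theorem 3). The price of obliviousness in linear space is therefore $(\log\log N)^{\Theta(1)}$ I/Os per query.

The results have limits. Our updates are not buffered, so we obtain the worst-case queries asked for in [14, 20] without their $o(1)$ update cost. Our bounds depend on $N$ rather than on the size of the queried version, and answers are not reported in key order. Online, a deletion must be written as a null value, which counts towards $Z$. We have not optimized the exponents, and make no claim of practicality.

## 2. PRELIMINARIES

### 2.1 Key and Version Ordering

We keep the versions in a list, placing each new version immediately after its parent. Let $\mathrm{next}(v)$ be the version that follows $v$ when $v$ is created, or $\infty$ if there is none. At all later times the subtree of $v$ is the list interval $[v,\mathrm{next}(v))$. The only use of the in-memory version tree is to maintain this list and compare its members without I/O. For a path, versions are integers and $\mathrm{next}(v)=\infty$.

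We use the usual geometric view of persistence [19, 11]. An entry with key $y$ written at $v$ *covers* the points $(w,y)$ with $w\in[v,\mathrm{next}(v))$. It is *live* at the points where it is the latest covering entry. The $m$ entries of one key have $2m$ endpoints, so altogether the live points form at most $2N$ disjoint horizontal segments. (For a deletion we omit the segments.) A range query asks for the segments that meet a vertical segment.

### 2.2 Definitions

In the static problem we replace coordinates by ranks, and call the horizontal coordinate *time*. A segment is then a key together with a closed interval of integer times. *Column* $t$ is the set of grid points with time $t$, and a query is a set $\{t\}\times[a,b]$. A segment is *alive* at the times in its interval. The *hull* of a family of intervals is the smallest interval containing them all.

Let $L=\max(L_0,\lceil\log N\rceil)$, for a large constant $L_0$, and let $\lambda=\lceil\log L\rceil$. Logarithms are binary, and those in cost bounds are taken to be at least 1. Entries have constant size. The cache holds a sufficiently large constant number of blocks. We use three tools.

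- Binary mergesort costs $O(1+(n/B)\log n)$ I/Os. A static search tree in van Emde Boas layout has search cost $O(\log_B n)$ (see [7]), and can be built by sorting.
- A planar subdivision of size $n$ has a CO point location structure of size $O(n)$ and query cost $O(\log_B n)$, which can be built in $n\log^{O(1)}n$ I/Os [6].
- A computation of at most $T$ steps, confined to $O(1)$ contiguous areas of length at most $T$, costs $O(1+T^2/B)$ I/Os. Indeed, it touches $O(1)$ blocks if $T\le B$, and otherwise $T\le T^2/B$. When $T=L^{O(1)}$ we call it a *small job*.

## 3. A STATIC VERSIONED DICTIONARY

Let $N$ disjoint horizontal segments be given. We build a tree of regions in which a query reduces to $O(\lambda)$ questions of the form "which segments of this node are alive at time $t$?" We then arrange the segments in a single array that answers such questions efficiently at every node.

### 3.1 Region Split

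The stratified arrays of [14] keep a constant fraction of their entries live, at the cost of copying a constant fraction. We ask only for an inverse polylogarithmic density. This makes copying so rare that it can be repeated at every depth of a tree.

LEMMA 1 (SPLIT). *For any $n\ge L^4$ segments, the grid can be partitioned into at most four regions, made of $O(L^2)$ rectangles in all, with the following properties.*

1. *Cutting the segments where they change region leaves $n+O(n/L^2)$ fragments, of which at most $2n/3$ lie in any one region.*
2. *Each column either lies in one region, or is* divided *into a lower and an upper part that lie in different regions. Each part of a divided column meets at least $n/L^4$ segments.*

The proof is in Appendix A.1. Fix a constant $\gamma\ge15$. The root of the *region tree* holds the whole grid and all the segments. A node $u$ holding $n_u>L^\gamma$ fragments is split by Lemma 1, and its children hold the intersections of its region with the new regions. Every node's region meets each column in an interval of keys.

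The tree has depth at most $2L$. The number $m_u$ of fragments in the leaves below $u$ therefore satisfies
$$m_u\le n_u\big(1+O(1/L^2)\big)^{2L}\le 2n_u .\tag{1}$$
From now on, the fragments of $u$ are these $m_u$ fragments. Let $f_u(t)$ be the number of them alive at time $t$.

### 3.2 Rounding

Let $D=2^g$ be the least power of two that is at least $2L$, and put $\delta=1/(g+1)$. Note that $g=O(\lambda)$. The next lemma groups intervals so that few groups are relevant at any one time, and so that little is lost by reading a group whole.

LEMMA 2 (ROUNDING). *Let $I$ be a multiset of $m$ intervals. There are a partition of all intervals into classes, a set $X$ of $O(L^5\lambda^2)$ breakpoints, and for each time $t$ a set $X(t)\subseteq X$ of size $O(\lambda^3)$, with the following properties.*

1. *Each class is closed under taking hulls.*
2. *If two intervals are in different classes, some breakpoint separates their left ends or their right ends. If both intervals contain $t$, some breakpoint in $X(t)$ does so.*
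3. *Replace each member of $I$ by the hull of the members in its class. If $f$ members contained $t$ before, at most $(1+\delta)f+m/L^5$ contain it afterwards.*

The proof is in Appendix A.2.

### 3.3 Levels

To store the groups of all nodes contiguously in one array, we must make them nested. There are two natural ways, and both fail. If we work downwards and cut each group by the groups above it, a node suffers $\Theta(L)$ rounds of cutting. If we work upwards and never separate a group once it is formed, the rounding error is incurred $\Theta(L)$ times. We instead treat the depths in the order of a binary subdivision. Each depth is then cut by only $O(\lambda)$ depths above it, and rounded by only $O(\lambda)$ depths below it. The error is controlled as in merge-based quantile summaries [18].

Put the root at depth 1, and extend every leaf to depth $D$ by a chain of copies of itself. For each $d\in\{1,\dots,D\}$ we define a partition of the fragments, called *level $d$*, whose parts we call *pieces*. Each piece lies within one node of depth $d$, and is a piece *of* that node. The hull of a piece is the hull of its fragments' time intervals. We add a level $0$ with a single piece, and a level $2D$ whose pieces are singletons.

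Let $\beta(d)$ be the largest power of two dividing $d$, and put
$$d^-=d-\beta(d),\qquad d^+=d+\beta(d).$$

---
**Algorithm 1** `build_levels`

1. **for** each $d\in\{1,\dots,D\}$, in order of decreasing $\beta(d)$, and each node $u$ of depth $d$ **do**
2. &emsp; let $I_u$ contain, for each fragment of $u$, the hull of its level-$d^+$ piece
3. &emsp; apply Lemma 2 to $I_u$, obtaining the *classes of $u$* and breakpoints $X_u$, $X_u(t)$
4. &emsp; form the pieces of $u$ by merging those level-$d^+$ pieces below $u$ that lie in the same level-$d^-$ piece and have hulls in the same class
---

When $d$ is treated, $d^-$ and $d^+$ are the nearest levels already defined on either side of it. By induction, level $d^+$ refines level $d^-$, and line 4 produces a partition between the two. Hence each level refines every level with a smaller number. We can therefore store the fragments, once each, in an array in which every piece is contiguous.

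LEMMA 3 (LAYOUT). *A node $u$ has $O(L^{11})$ pieces. For any time $t$, only $O(\lambda^8)$ of them have hulls containing $t$, and these have total size $O(f_u(t)+m_u/L^4)$.*

PROOF. Let $u$ have depth $d$. We bound the size first. For a level $j\ge d$, let $F_j$ be the total size of the level-$j$ pieces below $u$ whose hulls contain $t$. Thus $F_{2D}=f_u(t)$. The hull of a piece of a node $w$ is contained in the hull of the members of $I_w$ in its class. Summing Lemma 2(3) over the descendants $w$ of $u$ at depth $j\le D$ gives
$$F_j\le(1+\delta)F_{j^+}+m_u/L^5 .$$
Since $\beta(j^+)\ge2\beta(j)$, the sequence $d,d^+,d^{++},\dots$ reaches $2D$ within $g+1$ steps. So
$$F_d\le(1+\delta)^{g+1}\big(f_u(t)+(g+1)m_u/L^5\big)=O(f_u(t)+m_u/L^4).$$

To count pieces, put $d_0=d$ and $d_{i+1}=d_i^-$. Each step clears the lowest one-bit, so this sequence reaches 0 within $g+1$ steps, and
$$d_i\le d<d_i^+\qquad\text{whenever } d_i>0.\tag{2}$$
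Let $u_i$ be the ancestor of $u$ at depth $d_i$.

Take distinct pieces $P,P'$ of $u$. They are together at level 0, so for some $i$ they are together at level $d_{i+1}$ but lie in different pieces $Q,Q'$ of $u_i$. By line 4, $Q$ and $Q'$ were formed from different classes $C,C'$ of $u_i$. By (2), $P$ is a union of level-$d_i^+$ pieces. These lie in $Q$, so their hulls are in $C$. By Lemma 2(1), the hull of $P$ is in $C$ too. Likewise, the hull of $P'$ is in $C'$.

By Lemma 2(2), a piece of $u$ is therefore determined by the positions of the two ends of its hull among the breakpoints $\bigcup_iX_{u_i}$. There are $O(L^5\lambda^3)$ of these, so there are $O(L^{10}\lambda^6)=O(L^{11})$ pieces. Among the pieces whose hulls contain $t$, the $O(\lambda^4)$ breakpoints $\bigcup_iX_{u_i}(t)$ suffice, which gives $O(\lambda^8)$. □

The hulls of the pieces of $u$ cut time into $O(L^{11})$ ranges. For each range we store the array positions of the pieces whose hulls contain it. To *read* $u$ at time $t$, we find the range by binary search and scan the listed pieces. This visits every fragment of $u$ that is alive at $t$.

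### 3.4 Lookup

Each internal node stores the $O(L^2)$ rectangles of its split, ordered by time, so one step of a descent towards a point takes $O(\lambda)$ I/Os. Each leaf stores its list of ancestors, so a lowest common ancestor takes $O(\lambda)$ I/Os by binary search. The region of a leaf is a union of $O(L^3)$ rectangles, because its key interval changes only at the $O(L^2)$ rectangle boundaries of each ancestor. We build a point location structure on the rectangles of all leaves.

For each leaf we repeat the whole construction on its fragments, with $L$ recomputed from their number. We then do so once more. The leaves of the three rounds have sizes at most $L^\gamma$, $\lambda^{O(1)}$ and $(\log\lambda)^{O(1)}=O(\lambda)$. Each leaf of the third round is stored contiguously, and is queried by scanning it. Concatenating the arrays of each kind gives four arrays, each of which stores a partition of the segments into fragments.

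THEOREM 1. *Any $N$ disjoint horizontal segments can be stored cache-obliviously in $O(N)$ space so that the $Z$ segments meeting a vertical query segment are reported in $O(\log_B N+(\log\log N)^9+Z/B)$ I/Os in the worst case. The query identifies $O(\lambda^9)$ disjoint subarrays, of total length $O(Z+\lambda)$, in which each reported segment has exactly one fragment meeting the query.*

PROOF. We bound the space in Section 3.5. Given the query $\{t\}\times[a,b]$, locate the leaves containing its two ends. If they coincide, pass the query to that leaf. Otherwise their lowest common ancestor $w$ divides column $t$ between keys $y$ and $y+1$, where $a\le y<b$. We treat $[a,y]$; the range $[y+1,b]$ is symmetric.

Locate $(t,y)$. If it is in the same leaf as $(t,a)$, pass the query to that leaf. Otherwise let $u$ be the lowest common ancestor of these two leaves. Then $u$ divides column $t$, with $(t,a)$ in the lower part. Also, $u$ lies in the subtree of the lower child of $w$, so its part of the column ends at $y$. The query thus contains the whole upper part, and Lemma 1(2) gives
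$$Z\ge n_u/L^4.\tag{3}$$

Descend from $u$ towards $(t,a)$, stopping at the first node $x$ that is a leaf or has $n_x\le n_u/L^4$. By Lemma 1(1) this takes $O(\lambda)$ steps. Whenever the descent enters the lower part of a divided column, *select* the child that holds the upper part. If $x$ is a leaf, pass the query to it; otherwise select $x$ too. The node $x$ and the other selected nodes have disjoint regions, which cover $\{t\}\times[a,y]$.

Read each selected node at time $t$, and report the fragments that meet the query. In every selected node except $x$, all fragments alive at $t$ are answers. If $x$ is selected, then $f_x(t)\le n_x\le Z$ by (3). The selected nodes have at most $m_u$ fragments in all. By Lemma 3, (1) and (3), we scan $O(\lambda^9)$ pieces of total size $O(Z+m_u/L^4)=O(Z)$.

Apart from the scans, we use $O(1)$ searches and point locations, and $O(\lambda^9)$ further I/Os. The query is passed to at most two leaves in each of the three rounds, so the same bounds hold in total. □

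By Section 2.1, the theorem applies to any fixed history. For three-sided queries, replace each point $(x,y)$ by the segment with key $x$ that starts at time $y$ and never ends, breaking ties among keys arbitrarily.

Each fragment in the fourth array also records the addresses of the fragments containing it in the other three. Given a point, we can then find the four fragments through it, if they exist, in $O(\log_B N+\lambda)$ I/Os: we locate its leaf in each round and scan the last one.

### 3.5 Space and Construction

By (1), each round at most doubles the number of fragments, so the four arrays have size $O(N)$. A tree whose root is a leaf needs no index. In any other tree, at most $2N/L^\gamma$ nodes are split at each depth. There are thus $O(NL^{1-\gamma})$ leaves, and $O(NL^{2-\gamma})$ nodes when the chains are included. Each node accounts for $O(L^{12})$ words, so the index has size $O(NL^{14-\gamma})=O(N)$. The same holds for the later rounds. This completes the proof of Theorem 1.

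LEMMA 4. *There is a constant $c_0\ge15$, independent of $\gamma$, such that for $\gamma\ge c_0$ the structure can be built in $O(N)$ space and $O(1+NL^{c_0-\gamma}+NL^{O(1)}/B)$ I/Os.*

PROOF. Rank reduction is done by sorting. We build the first region tree one depth at a time. A split takes a sort and $O(L^2)$ scans of its node (Appendix A.1), and the scans at one depth cost $O(L^2(NL^{-\gamma}+N/B))$ in total.

Computing the level-$D$ pieces of one leaf is a small job. The other levels depend only on the hulls and sizes of the $O(NL^{12-\gamma})$ level-$D$ pieces, which we treat as weighted intervals. Algorithm 1, the start addresses of the pieces and the index then take $NL^{c_0-\gamma}$ steps for an absolute constant $c_0$, and we allow one I/O per step. The point location structure is built within the same bound.

A second small job for each leaf assigns addresses to its fragments and carries out the remaining rounds. One sort by address produces the first array. There are $O(1+NL^{1-\gamma})$ small jobs in all. □

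## 4. UPDATES

We keep the old entries in the structure of Theorem 1, and the recent ones in a *journal*. The journal holds an inverse polylogarithmic fraction of the entries, so it can afford polylogarithmic space for each. It combines the node splitting of the multiversion B-tree [5] with a doubly exponential recursion, as in [6].

### 4.1 Journals

Updates are made only at leaf versions, so the sequence of entries has the following property, which passes to subsequences.

- (A) No endpoint of an earlier entry lies strictly inside the interval of a later entry.

Each entry carries its arrival number and four *tags*, defined in Section 4.5. Journal entries that cover a common point will have equal tags.

A journal of *capacity* $K$ accepts up to $K$ entries. For $K$ below a suitable constant it is a plain array. Otherwise let $k_0$ be the least power of two that is at least $K^{0.9}$. The *scales* are $k_0,2k_0,4k_0,\dots$, ending with the first that is at least $K$. The journal has four components.

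**Buffer.** This holds up to $\lceil K^{0.8}\rceil\le k_0$ entries. All other entries of the journal are *flushed*.

**Cells.** At each scale $k$, the (version, key) plane is partitioned into half-open rectangles called cells. Initially there is one. Each cell has a list of entries with keys in its range, and between flushes the following hold.

- (C-size) The list has fewer than $4k$ entries.
- (C-live) For each point of the cell, the list contains the latest flushed entry covering it, if there is one.
- (C-dense) Unless the cell spans all keys, at each of its versions at least $k$ keys in its range are covered.

The list is kept in five sorted copies, one by (key, arrival) and one by each tag. An unsorted *tail* of at most $k/\log K$ entries is exempt.

**Directory.** The boundaries of all cells define a grid. We keep a search tree on each axis, and a table giving the cell that contains each grid square at each scale.

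**Children.** Each cell at scale $k_0$ has a child journal of capacity $5k_0\le K^{0.95}$. The child holds the cell's list and the buffered entries that lie in the cell.

### 4.2 Insertions and Flushes

Every version boundary of a cell will be an endpoint of a flushed entry. By (A), a new entry therefore lies within one cell at each scale. To insert it, we append it to the buffer, find its cell at scale $k_0$, and insert it into that cell's child.

When the buffer fills, we *flush* it by appending each entry to its cell at every scale. A cell whose tail is too long is sorted again. A cell that violates (C-size) has fewer than $5k$ entries, and we split it as follows.

1. Sort the endpoints that lie strictly inside its version range, and cut at every $k$th one. This gives $O(1)$ slabs, each with fewer than $k$ endpoints strictly inside it.
2. In each slab keep the entries that meet it, except that among those spanning it we keep only the latest for each key.
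3. If a slab has at least $2k$ spanning entries, cut it by key into parts with between $k$ and $2k$ spanning entries each.

This yields $O(1)$ cells with at most $3k$ entries each. Step 2 preserves (C-live). A new cell satisfies (C-dense) by step 3 if its key range changed, and by inheritance otherwise.

A cell receives at least $k$ entries between its creation and its split, so $O(K/k)$ cells are ever created at scale $k$. The single cell at the top scale is never split. There are $O(K^{0.1})$ cells in all, and the table has size $O(K^{0.2}\log K)$.

The flush ends by recomputing the directory and *building* a child for each new cell at scale $k_0$. To build a journal from a list, we sort the list by arrival and pass it through the buffer without maintaining any children. We flush what remains in the buffer, and then build the children of the resulting cells.

### 4.3 Lookup

LEMMA 5. *Suppose journal entries cover $Z'$ points of a query. In $O(\log_B N+\lambda+Z'/B)$ I/Os we can report the latest entry at each of these points, together with four sorted lists of their tags.*

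PROOF. Call a scale *heavy* if the query meets at least three of its cells, or is unbounded on one side and meets at least two. At a heavy scale $k$ the query crosses a whole cell, so $Z'\ge k$ by (C-dense). Once both ends of the query are located in the grid, we can test a scale in $O(1)$ I/Os, by checking whether their cells are equal or adjacent.

Suppose $k_0$ is heavy. The top scale is not, so binary search finds, in $O(\lambda)$ I/Os, a heavy scale $k$ such that $2k$ is not heavy. The query meets at most two cells at scale $2k$. By (C-live), their lists and the buffer contain the answer. In each of the five orders, sort a copy of the buffer and the tails, and merge it with the sorted parts of the lists. Only $O(k/\log K)$ entries need sorting, so this costs $O(1+k/B)=O(1+Z'/B)$. Discard the entries that cover no point of the query. A scan in (key, arrival) order now gives the answer, and the other four orders give the tag lists after removing repetitions.

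Suppose $k_0$ is not heavy. If the query meets one cell, pass it to that cell's child. If a query with key range $[a,b]$ meets two, pass $[a,\infty)$ to the lower child and $(-\infty,b]$ to the upper one, and merge the results. An unbounded query never forks, so the recursion follows at most two paths. Each step costs $O(\log_B K)$, where $\log K$ decreases geometrically over $O(\lambda)$ steps. The sum is $O(\log_B N+\lambda)$. □

### 4.4 Space and Update Cost

LEMMA 6. *There is an absolute constant $\alpha$ such that a journal of capacity $K\le N$ occupies $O(KL^\alpha)$ contiguous words, and its $K$ insertions cost $O(\log_B N+\lambda+L^{O(1)}/B)$ I/Os each, amortized.*

PROOF. Apart from its children, a journal uses $O(K\log K)$ words over its whole life. The children it creates have total capacity $O(K)$, and the recursion has depth $O(\lambda)$. Hence all the descendants ever created have total capacity $2^{O(\lambda)}K\le KL^{\alpha-1}$, for a suitable $\alpha$. We reserve a contiguous area for each journal and its descendants, which needs no initialization. This gives the space bound.

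Next we bound the work that one journal of capacity $K'$ does on its own components. To flush, we find the grid square of each buffered entry by sorting along each axis. We then sort by square, and at each scale copy each run of entries to its cell. Including the new directory, this costs
$$O\big((K')^{0.2}\log^{O(1)}K'+(K')^{0.8}(\log K')/B\big),$$
and there are $O((K')^{0.2})$ flushes. At scale $k$ there are $O((K'/k)\log K')$ sorts and splits of cells, each costing $O(1+(k/B)\log K')$. The total over the journal's life, including the sort by arrival, is
$$O\big(\sqrt{K'}+K'L^3/B\big).\tag{4}$$

Call a journal *large* if its capacity exceeds $L^{2\alpha}$. For a large journal, $\sqrt{K'}\le K'/L^\alpha$. So (4) sums to $O(K+KL^{O(1)}/B)$ over all large journals.

Building a journal that is not large, or inserting into one, is a small job. A large journal builds $O((K')^{0.1})$ children, so these builds also cost $O(K+KL^{O(1)}/B)$ in total. Finally, each of the $K$ insertions follows one path. It searches the directories of large journals at a total cost of $O(\log_B N+\lambda)$, and then performs one small job. □

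### 4.5 The Dictionary

THEOREM 2. *Suppose the version tree is a path or is held in memory. There is a deterministic cache-oblivious versioned dictionary that uses $O(N)$ space, answers range queries in worst-case $O(\log_B N+(\log\log N)^{10}+Z/B)$ I/Os, and performs updates in amortized $O(\log_B N+\log\log N+(\log N)^{O(1)}/B)$ I/Os. A clone only changes the version list.*

PROOF. We keep a log of all entries. At a *rebuild*, we convert the $N$ entries of the log to segments, by sorting their endpoints by (key, version) and scanning with a stack. We build the structure of Theorem 1 with $\gamma=c_0+\alpha$, and start an empty journal of capacity $K=\lceil N/L^\alpha\rceil$. The next rebuild occurs when the journal is full. The space is $O(N)$ by Lemma 6. By Lemma 4, rebuilding costs amortized $O(1+L^{O(1)}/B)$ per update.

Any version, old or new, determines a time in the static structure through its position among the old endpoints. By (A), all versions in the interval of a new entry determine the same time $t$. To update key $y$, we find the addresses of the four fragments through $(t,y)$, as at the end of Section 3.4. These are the entry's tags; they are null if no segment contains the point. Entries covering a common point get equal tags, as required. We then insert the entry into the journal, and Lemma 6 gives the update bound.

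For a query, we first report the journal's answers, using Lemma 5. It remains to report the static answers that they do not overwrite. An overwritten answer is exactly one whose fragments' addresses occur in the tag lists. We sort the $O(\lambda^9)$ subarrays of Theorem 1 by address, in $O(\lambda^{10})$ I/Os. In each of the four arrays we scan them in order, alongside that array's tag list, and skip the tagged fragments.

Every key found by either structure is a key of the final answer. So each structure has at most $Z$ answers, and the query bound follows. □

## 5. A LOWER BOUND

We now assume that entries are indivisible: to report an entry, a query must access a block holding a copy of it. The cache initially holds no entries. We use a recursive grid, an idea from [1], and reduce to a binomial bound of the kind found by Bentley and Saxe [9]. That bound comes from the skew form of Bollobás's inequality, proved by Frankl [16]:

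*Let $A_j$ and $C_j$, for $0\le j<h$, be sets of sizes at most $q$ and $r$ respectively. If $A_j\cap C_j=\emptyset$ for all $j$, and $A_j\cap C_i\ne\emptyset$ for all $i<j$, then $h\le\binom{q+r}{r}$.*

THEOREM 3. *For each constant $c\ge1$ and infinitely many $N$, there is a history of $N$ insertions on a path of versions with the following property. For every placement of at most $cN$ copies of the entries in memory, there are a block size $B\in[N^{1/5},N^{2/5}]$ and a query with $Z=B$ that must access at least $(\log\log N)^{1/(4c)}$ blocks.*

For this query, $\log_B N+Z/B=O(1)$.

PROOF. For a large integer $h$, put $F=4h^2+2$, $G=F^{2h}$, $n=2G$ and $N=G^{5n}$. Then $\log\log N=\Theta(h\log h)$. The keys are the tuples
$$(p,x_1,y_1,\dots,x_n,y_n,z)$$
in lexicographic order. Here $p$ takes $G^{3n}$ values, $z$ takes $G^n$ values, each $x_i$ is a string of $h$ digits in base $F$, and each $y_i\in\{1,\dots,F^h\}$. The versions are the tuples $(y_1,\dots,y_n)$ in lexicographic order, and each key is inserted at its own such tuple.

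A *box* is the set of entries with a given prefix $(p,x_1,y_1,\dots,x_i,y_i)$. If $i<n$, it consists of $G$ equal sub-boxes, indexed by $(x,y)=(x_{i+1},y_{i+1})$. The sub-boxes with $x$ in a given interval and $y\le y^*$ form the answer to a query at version $(y_1,\dots,y_i,y^*,F^h,\dots,F^h)$.

Let $r=\lceil2c\rceil$, and call an entry *light* if it has at most $r$ copies. At least half of the entries are light, so some box with $i=0$ is at least half light. If one of its sub-boxes is at most a quarter light, the light fraction of another exceeds that of the box by more than $1/(4G)$. We move to that sub-box and repeat. This happens fewer than $2G=n$ times, so we reach a box all of whose sub-boxes are more than a quarter light. Let $w$ be their size, and set $B=F^hw$. Then $G^n\le B\le G^{2n}$, as required.

For $0\le j<h$, let $Q_j(x)$ be the union of the sub-boxes $(x',y)$ such that $x'$ shares its first $j$ digits with $x$, and $y\le F^j$. This is a query answer of size $B$. Suppose every such answer is contained in at most $q$ blocks, and fix a set $A_j(x)$ of such blocks, depending only on the first $j$ digits of $x$. We may assume $q\le h$, since otherwise we are done.

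Let $U_j(x)$ be the union of the sub-boxes $(x,y)$ with $F^j<y\le F^{j+1}$. As $x$ ranges over the strings with given first $j$ digits, the sets $U_j(x)$ are disjoint, equal in size, and of total size $(F-1)B$. The blocks $A_j(x)$ stay fixed and hold at most $qB$ entries. So they hold a quarter or more of $U_j(x)$ for at most a fraction $4q/(F-1)<1/h$ of the strings. Hence there is an $x$ for which this happens for no $j$.

For this $x$ and each $j$, choose a light entry $e_j\in U_j(x)$ with no copy in $A_j(x)$. Let $C_j$ be the set of blocks holding $e_j$. Then $|C_j|\le r$ and $A_j(x)\cap C_j=\emptyset$. For $i<j$ we have $e_i\in Q_j(x)$, so $A_j(x)\cap C_i\ne\emptyset$. Therefore
$$h\le\binom{q+r}{r}\le(q+1)^r .$$
Since $r\le3c$, we obtain $q\ge h^{1/(3c)}-1\ge(\log\log N)^{1/(4c)}$ for large $h$. □

# APPENDIX

## A. PROOFS

### A.1 Split Lemma

Put $s=\lceil n/L^2\rceil$, $k=\lceil n/L^4\rceil$ and $H=4s$. Order the $2n$ events at which a segment starts or stops being alive. Among events between the same two consecutive times, put stops before starts. We work with new times $0,\dots,2n$, where time $t$ is the state after $t$ events. The original times map monotonically to new times with the same alive segments. A partition for the new times therefore gives one for the original times, with no more fragments in any region.

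**Cutting by time.** Let $J$ be the maximal interval containing time $n$ on which at least $H$ segments are always alive. The times before and after $J$ form two regions. If $J$ is empty, we take these regions to be $[0,n]$ and $[n+1,2n]$. At most $2H$ cuts are made. Each of the two regions has at most $n/2+H$ fragments, since it contains at most $n$ events, and all but $H$ of its segments have both their events in it.

If $J$ is not empty, exactly $H$ segments are alive at its first time. If $|J|\le s$, it thus meets at most $H+s$ segments. We then make it a third region and are done. So assume $|J|>s$.

**Colouring $J$.** Order the grid points over $J$ by (key, time). For a threshold $\theta$, call the first $\theta$ points *low* and the others *high*. In each column the low points lie below the high ones. Let $\ell(t)$ be the number of segments that meet column $t$ in a low point. From one time to the next, $\ell$ changes by at most 2: there is one event, and only one key has both low and high points.

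Call $t$ *low-poor* if $\ell(t)<k$, *high-poor* if fewer than $k$ segments meet column $t$ in a high point, and *mixed* otherwise. At a high-poor time, $\ell(t)>H-k$. Since $H-2k\ge2s$, a low-poor time and a high-poor time are more than $s$ apart.

A *run* is a maximal interval of mixed times, and it is *long* if it has at least $s$ times. A *gap* is a maximal interval of $J$ that avoids the long runs. Every gap contains a poor time, because it either borders a long run or is all of $J$. Successive poor times in a gap are at most $s$ apart, so they are all of the same kind.

Colour all the points over a gap blue if its poor times are low-poor, and red otherwise. Over a long run, colour the low points red and the high points blue. The two colours are the remaining regions. Only mixed columns are divided, which gives property 2.

There are at most $(2n+1)/s=O(L^2)$ long runs, so the regions consist of $O(L^2)$ rectangles. Within long runs, at most one segment changes colour, at the threshold itself. Where a gap meets a long run, the gap's end time is poor, and at most $k$ segments change colour. The number of cuts is therefore $O(H+L^2k)=O(n/L^2)$.

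**Balancing.** Let $n'\le n$ segments meet $J$, and mark the first point of each over $J$. There are $H$ marks at the first time of $J$, and at most one at each other time. Let $R(\theta)$ be the number of red marks. Then $R=0$ when all points are high, and $R=n'$ when all are low.

The colouring of a column is determined by its own low points and by the kinds of the times within distance $s$ of it. Increasing $\theta$ by one alters the low points of a single column, so it changes $R$ by at most $H+2s+1$. Binary search finds a threshold with $R(\theta-1)<n'/2\le R(\theta)$. For this threshold, each colour has at most $n/2+O(s)$ marks. Every fragment over $J$ begins at a mark or at a cut. So every region has at most $n/2+O(n/L^2)\le2n/3$ fragments, as $L\ge L_0$.

Once the events are sorted, each value of $R$ takes $O(1)$ scans, and the binary search needs $O(L)$ values. The fragments can be produced with $O(1)$ scans for each rectangle. This is $O(L^2)$ scans in all. □

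### A.2 Rounding Lemma

We may assume $m>0$. Put $\eta=L^{-5}$, $h=\lceil\log(2/\eta)\rceil=O(\lambda)$ and $\mu=\eta m/(2h)$.

We build a truncated interval tree. Each node has a range $J$ of times, and the root has all times. If at most $\eta m/2$ members of $I$ lie within $J$, the node is a leaf, and all the intervals within $J$ form one class. Otherwise let $c$ be the median left end of the members within $J$. The node *owns* the intervals within $J$ that contain $c$. Its children have the parts of $J$ before and after $c$, each containing at most half of those members. Hence a path has at most $h$ internal nodes, and the tree has $O(L^5)$ nodes.

Let $r_0=\lfloor\mu\rfloor+1$ and $r_{j+1}=\lfloor(1+\delta)r_j\rfloor+1$. At an internal node, let $s_1\le s_2\le\cdots$ be the left ends of the members it owns, and let $e_1\ge e_2\ge\cdots$ be their right ends. Its *left breakpoints* are the values $s_{r_j}-\frac12$, and its *right breakpoints* are the values $e_{r_j}+\frac12$, for all ranks $r_j$ that occur. Since $r_j>\mu(1+\delta)^j$, there are $O(\delta^{-1}\log(m/\mu))=O(\lambda^2)$ of them. Two intervals owned by the node are in the same class if no left breakpoint separates their left ends and no right breakpoint separates their right ends. Every class is then closed under hulls, which is property 1.

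Let $X$ consist of these breakpoints and the values $c\pm\frac12$, over all internal nodes. Let $X(t)$ consist of those from nodes whose range contains $t$. These sets have the stated sizes. The class of an interval is found by descending the tree and comparing its ends with breakpoints. For an interval containing $t$, the descent visits only nodes whose range contains $t$. This gives property 2.

For property 3, observe that the hull of any members of one class stays within their node's range. So only nodes whose range contains $t$ matter. A leaf contributes at most $\eta m/2$. At an internal node with $t=c$, the count does not change.

Suppose $t<c$; the case $t>c$ is symmetric. Let $f'$ of the node's members contain $t$. These are the first $f'$ in order of left end. Let $j$ be least with $r_j>f'$. If rank $r_j$ occurs, then $s_{r_j}>t$. Members that start at or after $s_{r_j}$ share no class with members that start before it, so they still miss $t$ after the replacement. Whether or not that rank occurs, the new count is at most
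$$r_j-1\le\max\big(\mu,(1+\delta)f'\big).$$
Summing along the path gives at most $(1+\delta)f+h\mu+\eta m/2=(1+\delta)f+m/L^5$. □
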